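\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Hq}{\mathcal{H}_{\mathbf q}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{\bf\textsc{The Positive Construction of\\ Half-Planar Boltzmann Maps}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
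Caraceni and Curien constructed the uniform infinite half-planar quadrangulation (UIHPQ) from a treed bridge whose labels are distances to the root. We give such a construction for the half-planar Boltzmann map of every admissible weight sequence, with no assumption on parity, criticality or tails. Distances to the root along the two halves of the boundary are independent birth-and-death chains. They have a scaling limit if and only if the normalised disk partition function is regularly varying, and the limit is then a Bessel process of dimension $d\in[3,5]$. For critical weights we compute the limiting ratio of the mean volumes of balls in the half-plane and in the plane. It depends only on $d$ and equals $7/9$ exactly when $d=5$, which confirms a prediction of Caraceni and Curien. Among bipartite models, the UIHPQ has the largest boundary distances and the largest mean volumes.
\end{abstract}

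\section{Introduction}

This paper studies distances to the root in half-planar random maps with arbitrary face degrees. We first recall what is known for quadrangulations.

\paragraph{The UIHPQ.}
The main theorem of Caraceni and Curien~\cite{CC} builds the UIHPQ from two independent Markov chains on $\mathbb N=\{0,1,\dots\}$, which step from $n$ to $n+1$ with probability $\frac{n+4}{2(n+2)}$ and to $n-1$ otherwise. Independent positive labelled trees are grafted on the down-steps, and all labels are distances to the root. It follows that distances along the boundary rescale to Bessel processes of dimension $5$. The authors also find that the mean volume of a large ball is $7/9$ times its value in the uniform infinite planar quadrangulation, and they predict that this factor is universal.

\paragraph{Related work.}
The convergence of the UIHPQ to the Brownian half-plane was proved in~\cite{BMRay,GM}, and Le Gall and Riera~\cite{LGR} identified the limit with the space defined in~\cite{CC}. For general weights, half-planar maps have been studied by peeling (see~\cite{Cur} for the bipartite case) and through an encoding with unconstrained labels~\cite{BMRic}, whose labels are not distances to the root. For bipartite maps with large faces, Bessel processes appear in the continuum computations of~\cite{CMR}. Our combinatorial input is the slice decomposition of Bouttier and Guitter~\cite{BG12} and its link with continued fractions. We know of no earlier version of the results below beyond quadrangulations.

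\paragraph{The positive construction.}
Give weight $q_k$ to faces of degree $k$, and let $W_\ell$ be the total weight of finite maps of perimeter $\ell$. Assume only that $\q=(q_k)_{k\ge1}$ is admissible. The $W_\ell$ are the moments of a probability measure. Let $c$ be the right end of its support, and let $P_n$ be its monic orthogonal polynomials:
\begin{equation}\label{rec}
\lambda P_n(\lambda)=P_{n+1}(\lambda)+S_nP_n(\lambda)+R_nP_{n-1}(\lambda),\qquad P_0=1,\quad P_{-1}=0.
\end{equation}
For $x\ge c$ define transition probabilities by
\begin{equation}\label{defp}
\p(n,n+1)=\frac{P_{n+1}(x)}{xP_n(x)},\qquad \p(n,n)=\frac{S_n}{x},\qquad \p(n,n-1)=\frac{R_nP_{n-1}(x)}{xP_n(x)}.
\end{equation}
Take two independent chains with these transitions for $x=c$, and attach an independent Boltzmann slice to each step. Theorem~\ref{main} states that gluing the slices produces $\Hq$, the local limit of Boltzmann maps as the perimeter tends to infinity. For $q_k=\frac1{12}\mathbf 1_{k=4}$ this is the theorem of~\cite{CC}.

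The chains and slices have the same description in every half-planar map with the spatial Markov property. This includes the hyperbolic ones, for which $x>c$. The slices fill the map if and only if $x=c$. The proof shows that the Markov property forces the recurrence~\eqref{rec}. The estimates on small labels needed in~\cite{CC} are replaced by an exact formula for the probability that two geodesics merge.

\paragraph{Scaling limits.}
Let $X_n$ be the distance from the root to the $n$-th boundary corner of $\Hq$. It is always of order $\sqrt n$. Theorem~\ref{scaling} states that $X_n/\sqrt n$ converges in law if and only if
\begin{equation}\label{RV}
c^{-2\ell}W_{2\ell}=\ell^{-d/2}L(\ell)\quad\text{for some $d$ and some slowly varying $L$.}
\end{equation}
In that case $3\le d\le5$, and the process rescales to a Bessel process of dimension $d$. Regular critical weights have $d=5$, whatever their parity~\cite{Budd}. They include all critical weights with bounded face degrees. Bipartite weights with stable exponent $\alpha\in(1,2)$ have $d=2\alpha+1$~\cite[Chapter~5]{Cur}.

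\paragraph{Volumes.}
The mean number of vertices within distance $n$ of the root of $\Hq$ is exactly $P_n(c)^2/(R_1\cdots R_n)$ (Proposition~\ref{volume}). Let $\q$ be critical and satisfy~\eqref{RV}, and let $\M_\infty$ be the infinite Boltzmann map of the plane. Theorem~\ref{ratio} gives
\begin{equation}\label{kappa}
\lim_{n\to\infty}\frac{\E\,\#[\Hq]_n}{\E\,\#[\M_\infty]_n}=\kappa(d):=\frac{2\sqrt\pi\;\Gamma(\frac{d+1}2)^2\,\Gamma(d-\frac12)}{\Gamma(d+1)\,\Gamma(\frac d2)^2},
\end{equation}
where $\#[\cdot]_n$ counts the vertices in the ball of radius $n$. The function $\kappa$ decreases strictly from $\kappa(3)=1$ to $\kappa(5)=7/9$. For quadrangulations, \cite{CC} also mentions a derivation of $7/9$ by Bouttier, based on~\cite{BG09}.

\paragraph{Extremality of the UIHPQ.}
For every admissible bipartite $\q$ and every $n$, Theorem~\ref{extremal} gives the optimal bounds
\[
\frac{n+2}{2(n+1)}\le\p(n,n+1)\le\frac{n+4}{2(n+2)},\qquad (n+1)^2\le\E\,\#[\Hq]_n\le\frac{(n+1)(n+2)^2(n+3)}{12}.
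\]

Our results on volumes concern expectations only. When $x>c$, we do not describe the part of the map that the slices miss.

\medskip
Section~\ref{sec:slices} introduces slices and their enumeration. Section~\ref{sec:construction} proves the construction, Section~\ref{sec:scaling} the scaling limit, and Section~\ref{sec:volume} the results on volumes. Section~\ref{sec:extremal} compares bipartite models with the UIHPQ.

\section{Slice constructions}\label{sec:slices}

\subsection{Maps and caps}

Maps are planar, connected and locally finite, and may have loops and multiple edges. Each has an external face with a distinguished root corner, incident to the root vertex $\rho$. The other faces are called inner and have finite degree. Infinite maps are one-ended.

The \emph{boundary} is the contour of the external face. It need not be simple, and its length is the \emph{perimeter}. A map of infinite perimeter is \emph{half-planar}. We draw maps above their boundary and number the boundary corners $(v_a)$ from left to right, with $v_0$ the root corner. The ball $[\m]_n$ is the submap spanned by the vertices within distance $n$ of $\rho$, with its external corners marked. Local convergence means convergence of all balls.

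The weight of a finite map is $w(\m)=\prod_f q_{\deg f}$, the product being over inner faces. Throughout, $\q$ is \emph{admissible}: finite maps of any given perimeter with a marked vertex have finite total weight. It is \emph{bipartite} if $q_k=0$ for odd $k$, and then only even perimeters are considered. The Boltzmann map $\M_\ell$ of perimeter $\ell$ has law $w/W_\ell$, where $W_0=1$.

A \emph{cap} is a finite map $e$ whose boundary is divided into two paths, the \emph{base} and the \emph{top}, the top being simple. Put $\Delta(e)=|\text{top}|-|\text{base}|$. Fix a position for the base along the boundary of a map $\m$. We write $e\subset\m$ if $\m$ is obtained by gluing the top of $e$ to a boundary segment of some map, with the base in that position. This map is unique, because every inner face of $e$ can be reached from the base without crossing the top. We call it the \emph{remainder}. Caps are the explored maps of Budd's peeling process~\cite{Budd}, adapted to a half-plane.

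\begin{df}
Let $x>0$. A random half-planar map $\mathcal H$ is \emph{$(\q,x)$-Markovian} if, for every cap $e$ in every position,
\[
\P(e\subset\mathcal H)=w(e)\,x^{\Delta(e)},
\]
and given this event the remainder, rooted at any prescribed corner of the top, has the law of $\mathcal H$.
\end{df}

The case $x>c$ is the general-boundary counterpart of the hyperbolic triangulations of~\cite{AR,Budz}.

\subsection{Slices and sliced bridges}

A path is a \emph{strict} geodesic if it is the only shortest sequence of edges between its endpoints. Fix a vertex $o$ and label each vertex by its distance to $o$. An edge is \emph{descending} from a vertex if it leads to a smaller label. The \emph{leftmost geodesic} from a boundary corner to $o$ always takes the first descending edge, in clockwise order from the edge or corner by which it arrived. We use the following facts from~\cite{BG12}, for finite and infinite maps. When $o$ comes with an external corner, cuts are prolonged into that corner.

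\begin{lemma}\label{cut}
Cut a map along a leftmost geodesic to $o$. In each resulting piece, labels are still distances to $o$. The right copy of the cut is a geodesic and the left copy is a strict geodesic. The other leftmost geodesics from the boundary do not cross the cut and are unchanged.

Conversely, glue a strict geodesic boundary segment (on the left) to a geodesic one (on the right), of the same length and both ending at $o$. Then labels are preserved and the seam is a leftmost geodesic.
\end{lemma}

\begin{proof}
The distance to $o$ is the only $1$-Lipschitz function to $\mathbb N$ that vanishes at $o$ and has a descending edge at every other vertex. These properties survive cutting and gluing. A geodesic is leftmost exactly when no descending edge leaves it on its left, that is, when its left copy is strict. The absence of such edges also shows that the clockwise rule never takes another leftmost geodesic across it.
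\end{proof}

An \emph{$(i,j)$-slice of width $\ell$} is a finite map with three boundary corners $l,r,o$. The base goes from $l$ to $r$ and has length $\ell$. The left side, from $l$ to $o$, is a geodesic of length $i$. The right side, from $r$ to $o$, is a strict geodesic of length $j$. By strictness, the two sides coincide from their first common vertex on. This common part is a pendant path, the \emph{tail}. A slice of width $1$ is \emph{elementary}.

Let $Z_{i,j}$ be the total weight of elementary $(i,j)$-slices, for $i,j\in\mathbb N$. The matrix $Z$ is tridiagonal. The only elementary $(n,n+1)$-slice is a path, so we may write
\[
Z_{n,n+1}=1,\qquad Z_{n,n}=S_n,\qquad Z_{n,n-1}=R_n\ge1.
\]
Cutting along the leftmost geodesics from the base shows that $(i,j)$-slices of width $\ell$ have total weight $(Z^\ell)_{i,j}$. In particular $W_\ell=(Z^\ell)_{0,0}$. Elementary slices are in bijection with positive labelled mobiles and half-mobiles~\cite{BG12}. For quadrangulations they correspond to the trees of~\cite{CC}.

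A \emph{sliced bridge} is a pair $(X;T)$, where $X_a\in\mathbb N$ for $a\in\mathbb Z$, $X_0=0$, and $T_a$ is an elementary $(X_a,X_{a+1})$-slice. Every half-planar map $\m$ has a sliced bridge $\B(\m)$. Here $X_a$ is the distance from $v_a$ to $\rho$, and $T_a$ is the piece between the leftmost geodesics from $v_a$ and $v_{a+1}$ to $\rho$.

Given a sliced bridge and $m,n\ge0$, glue $T_{-m},\dots,T_{n-1}$ side by side to obtain a slice $\mathcal S_{m,n}$. Its two sides meet only at $o$, because $X_0=0$. We therefore regard it as a cap whose top consists of the two sides. Let $\Phi_n$ be obtained from $\mathcal S_{n,n}$ by zipping the two sides together, starting from $o$, as far as possible.

The bridge is \emph{proper} if the tail length of $T_a$ tends to infinity as $|a|\to\infty$. Suppose that all slices outside $\mathcal S_{n,n}$ have tails of length at least $k$. Adding them does not change $[\Phi_n]_{k-1}$, and all the vertices they add are connected to each other outside this ball. So for a proper bridge the maps $\Phi_n$ converge locally to a one-ended, half-planar map, which we denote by $\Phi(X;T)$.

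\subsection{Enumeration}

Adding an edge to the tail shows that $R_n$ and $S_n$ are nondecreasing. Zipping the sides of an $(n,n)$-slice gives a map with a marked vertex, so their limits $R$ and $S$ are finite. We have $S=0$ exactly when $\q$ is bipartite. Set
\[
c=S+2\sqrt R,\qquad \lambda(\theta)=S+2\sqrt R\cos\theta,
\]
and let $\mathsf s$ be the semicircle law, the image under $\lambda(\cdot)$ of $\frac2\pi\sin^2\theta\,\dd\theta$ on $[0,\pi]$. Bouttier and Guitter~\cite[Section~1.2]{BG12} prove that
\begin{equation}\label{BG}
W_\ell+R\sum_{j\ge0}a_j\int\lambda^{\ell+j}\,\dd\mathsf s=R\int\lambda^\ell\,\dd\mathsf s,
\qquad a_j=\sum_{k\ge j+2}\frac{q_k}{\pi}\int_0^\pi\lambda(\theta)^{k-j-2}\,\dd\theta .
\end{equation}
Both sides are power series in $\q$ with nonnegative coefficients, so the identity holds numerically for admissible $\q$.

Put $b_j=a_jc^j\ge0$. Divide~\eqref{BG} by $\int\lambda^\ell\dd\mathsf s$ and let $\ell\to\infty$ along even integers. Fatou's lemma gives $\sum_jb_j\le1$; note that $a_j=0$ for odd $j$ in the bipartite case. Hence $W_\ell=\int\lambda^\ell\dd\mu$, where $\mu$ is the image under $\lambda(\cdot)$ of
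\begin{equation}\label{mu}
\frac{2R}{\pi}\,\psi(\theta)\sin^2\theta\,\dd\theta,\qquad \psi(\theta)=1-\sum_{j\ge0}b_j\Big(\frac{\lambda(\theta)}{c}\Big)^j\in[0,2].
\end{equation}
Since $W_0=1$, we have $b_0<1$, and so $\psi>0$ on $(0,\pi)$.

Define $P_n$ by~\eqref{rec}, which reads $\lambda P_i=\sum_jZ_{i,j}P_j$. As $W_\ell=(Z^\ell)_{0,0}$, these polynomials are orthogonal for $\mu$, and we have the Karlin--McGregor formula
\begin{equation}\label{KM}
(Z^\ell)_{j,i}=\frac1{R_1\cdots R_i}\int\lambda^\ell P_jP_i\,\dd\mu .
\end{equation}

\begin{lemma}\label{ratios}
Let $x>0$. The numbers $P_n(x)$ are all nonnegative if and only if $x\ge c$. In that case they are positive, and $y_n=P_{n+1}(x)/P_n(x)$ is nonincreasing and converges to the larger root $y$ of $y+R/y=x-S$. For $x=c$, write $y_n=\sqrt R\,(1+\delta_n)$. Then
\begin{equation}\label{delta}
\delta_n\ge\frac1{n+1},\qquad 0\le1-\frac{R_{n+1}}R\le\delta_n^2 .
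\end{equation}
\end{lemma}

\begin{proof}
If $P_n(x)=0<P_{n-1}(x)$ then $P_{n+1}(x)<0$, so nonnegativity implies positivity. We have $y_0=x-S_0$ and $y_n=x-S_n-R_n/y_{n-1}$. If all $y_n$ are positive, they are nonincreasing by induction, and they are at least $1/x$. Their limit solves $y+R/y=x-S$, which forces $x\ge c$. Conversely, if $x\ge c$, induction shows that $y_n$ is at least the larger root.

For $x=c$, the recursion gives $\delta_0\ge1$ and
$\delta_{n+1}(1+\delta_n)\ge\delta_n+1-R_{n+1}/R$. The first bound in~\eqref{delta} follows by induction, and the second from $\delta_{n+1}\le\delta_n$.
\end{proof}

Thus~\eqref{defp} defines a Markov chain for $x\ge c$. For $x=c$ it is reversible with respect to
\begin{equation}\label{Vn}
V_n=\frac{P_n(c)^2}{R_1\cdots R_n},\qquad\text{and}\qquad \frac{V_{n+1}}{V_n}=(1+\delta_n)^2\frac R{R_{n+1}}.
\end{equation}
It is transient, since $V_n\ge(n+1)^2$ and $\p(n,n+1)\ge\sqrt R/c$.

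\section{The positive construction}\label{sec:construction}

For $x\ge c$, define a random sliced bridge $\B^x_\infty=(X;T)$ as follows. The processes $(X_a)_{a\ge0}$ and $(X_{-a})_{a\ge0}$ are independent chains started from $0$ with transitions~\eqref{defp}. Given $X$, the slices are independent, and $T_a$ has law $w/Z_{X_a,X_{a+1}}$ on elementary $(X_a,X_{a+1})$-slices.

\begin{theorem}[The positive construction]\label{main}
Let $\q$ be any admissible weight sequence.
\begin{enumerate}
\item[(i)] If $\mathcal H$ is $(\q,x)$-Markovian, then $x\ge c$ and $\B(\mathcal H)$ has the law of $\B_\infty^x$.
\item[(ii)] If moreover $x=c$, then almost surely $\B(\mathcal H)$ is proper and $\mathcal H=\Phi(\B(\mathcal H))$. If $x>c$, then almost surely some inner face of $\mathcal H$ lies in no slice.
\item[(iii)] The bridge $\B^c_\infty$ is almost surely proper. The map $\Hq:=\Phi(\B^c_\infty)$ is $(\q,c)$-Markovian, and it is the local limit in law of $\M_\ell$ as $\ell\to\infty$.
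\end{enumerate}
\end{theorem}

\subsection{The law of the bridge}

Let $G_{i,j}$ be the set of maps in which the boundary path from $v_{-i}$ to $v_0$ is a strict geodesic and the boundary path from $v_j$ to $v_0$ is a geodesic.

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Put $h(i,j)=x^{i+j}\,\P(\mathcal H\in G_{i,j})$. Fix labels $\ell_{-m},\dots,\ell_n$ with $\ell_{-m}=i$, $\ell_0=0$ and $\ell_n=j$. Fix elementary $(\ell_a,\ell_{a+1})$-slices $t_a$, and let $e$ be the cap they form.

By Lemma~\ref{cut}, we have $T_a=t_a$ for $-m\le a<n$ if and only if $e\subset\mathcal H$ and the remainder, rooted at $o$, belongs to $G_{i,j}$. Since $\Delta(e)=i+j-m-n$,
\begin{equation}\label{cyl}
\P(T_a=t_a\text{ for }-m\le a<n)=x^{-m-n}\,h(i,j)\prod_aw(t_a).
\end{equation}
Every pair $(i,j)$ is obtained with slices of weight $1$, namely paths. Summing~\eqref{cyl} over one more slice on the right or on the left therefore gives
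\[
x\,h(i,j)=\sum_{j'}Z_{j,j'}\,h(i,j'),\qquad x\,h(i,j)=\sum_{i'}Z_{i',i}\,h(i',j).
\]
Together with $h(0,0)=1$, these recurrences determine $h$:
\begin{equation}\label{h}
h(i,j)=\frac{P_i(x)\,P_j(x)}{R_1\cdots R_i}.
\end{equation}
As $h\ge0$, Lemma~\ref{ratios} gives $x\ge c$. Finally,
\[
\p(i,j)=\frac{Z_{i,j}P_j(x)}{xP_i(x)},\qquad \frac{Z_{j,i}}{R_1\cdots R_j}=\frac{Z_{i,j}}{R_1\cdots R_i}.
\]
By telescoping, \eqref{cyl} is the probability of the same event for $\B^x_\infty$.
\end{proof}

When $x>c$, the transitions of the chain converge by Lemma~\ref{ratios}, and their limiting drift is positive. Hence almost surely $X_{\pm n}/n\to(y-R/y)/x=\sqrt{(x-S)^2-4R}\,/x$.

\subsection{Merging of geodesics}

Let $A_{n,k}$ be the event that $X_{-n},X_n\ge k$ and that the leftmost geodesics from $v_{-n}$ and $v_n$ to $\rho$ share their last $k$ edges. Equivalently, in the remainder of $\mathcal S_{n,n}$, the boundary between $v_{-k}$ and $v_k$ goes around a pendant path of length $k$ with tip $\rho$.

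On $A_{n,k}$, all other vertices of the remainder have labels at least $k$. So $A_{n,k}$ increases with $n$. On this event, all slices outside $\mathcal S_{n,n}$ have tails of length at least $k$, and the map agrees with $\Phi_n$ up to radius $k-1$.

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
Given $\mathcal S_{n,n}$, with $X_{-n}=i\ge k$ and $X_n=j\ge k$, the remainder is distributed as $\mathcal H$ conditioned on $G_{i,j}$. A pendant path of length $k$ is a cap of weight $1$ with $\Delta=-2k$. Removing it turns the condition $G_{i,j}$ into $G_{i-k,j-k}$. Hence
\begin{equation}\label{merge}
\P(A_{n,k}\mid\mathcal S_{n,n})=\frac{x^{-2k}\,\P(\mathcal H\in G_{i-k,j-k})}{\P(\mathcal H\in G_{i,j})}=\frac{h(i-k,j-k)}{h(i,j)}.
\end{equation}
By local finiteness, $X_{\pm n}\to\infty$. Also $h(i-1,j-1)/h(i,j)=R_i/(y_{i-1}y_{j-1})$. Lemma~\ref{ratios} thus gives
\[
\P\Big(\bigcup_nA_{n,k}\Big)=(R/y^2)^k.
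\]
If $x=c$ then $y^2=R$. So for every $k$, the event $A_{n,k}$ holds for all large $n$, which proves the first claim.

If $x>c$ then $y^2>R$, and there is almost surely a largest $k$ for which some $A_{n,k}$ holds. Take $n$ so large that $A_{n,k}$ holds and $X_a>k+1$ for $|a|\ge n$. The boundary of the remainder then has exactly two steps between the labels $k$ and $k+1$. They use different edges, since $A_{n,k+1}$ fails. So the remainder has an inner face incident to a vertex labelled $k$. The map $\mathcal H$ has finitely many such faces and the remainders decrease with $n$, so one of these faces lies in every remainder.
\end{proof}

\subsection{Convergence of Boltzmann maps}

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
Let $h$ be given by~\eqref{h} with $x=c$. Cut $\M_\ell$ along the leftmost geodesics from $v_{-n}$ and $v_n$, where $2n<\ell$. If $X_{-n}=i$ and $X_n=j$, the remainder is a $(j,i)$-slice of width $\ell-2n$. Thus, with $e$ as in~\eqref{cyl} and $m=n$,
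\[
\P(\mathcal S_{n,n}=e)=w(e)\frac{(Z^{\ell-2n})_{j,i}}{W_\ell},\qquad
\P(A_{n,k}\mid\mathcal S_{n,n}=e)=\frac{(Z^{\ell-2n})_{j-k,i-k}}{(Z^{\ell-2n})_{j,i}}.
\]
As $\ell\to\infty$, the measure $\lambda^\ell\dd\mu/W_\ell$ concentrates at $c$. In the bipartite case it concentrates at $\pm c$, and the relevant integrands are even. By~\eqref{KM}, the two probabilities converge to the right-hand sides of~\eqref{cyl} and~\eqref{merge}.

So the slices of $\M_\ell$ converge in law to those of $\B_\infty^c$. Since the chain is transient, we also get $\lim_n\lim_\ell\P(A_{n,k})=1$ for every $k$. The properties of $A_{n,k}$ listed above now show that $\B^c_\infty$ is almost surely proper and that $\M_\ell$ converges locally to $\Phi(\B^c_\infty)$.

For a cap $e$ and large $\ell$, we have $\P(e\subset\M_\ell)=w(e)W_{\ell+\Delta(e)}/W_\ell$, which tends to $w(e)c^{\Delta(e)}$. Given this event, the remainder is distributed as $\M_{\ell+\Delta(e)}$. The event and any fixed ball of the remainder are determined by a ball of fixed radius. The Markov property therefore passes to the limit.
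\end{proof}

\section{Scaling limits}\label{sec:scaling}

In this section $x=c$ and $\sigma^2=2\sqrt R/c$. The letter $K$ denotes constants depending only on $\q$, and $\asymp$ means equality up to such constants. We use Karamata's characterisation and Tauberian theorems and the monotone density theorem~\cite[Chapter~1]{BGT}.

\begin{theorem}[Distances along the boundary]\label{scaling}
Let $\q$ be admissible and let $X$ be the process of distances to the root along the boundary of $\Hq$. Then $\E[X_n^2]\asymp n$, and the following are equivalent:
\begin{enumerate}
\item[(a)] $X_n/\sqrt n$ converges in law;
\item[(b)] condition~\eqref{RV} holds for some $d$;
\item[(c)] for some $d$, the process $(X_{\lfloor nt\rfloor}/(\sigma\sqrt n))_{t\in\mathbb R}$ converges in law, uniformly on compact sets, to a process whose two halves are independent Bessel processes of dimension $d$ started from $0$.
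\end{enumerate}
The value of $d$ is the same in (b) and (c), and it lies in $[3,5]$.
\end{theorem}

\subsection{Estimates on the polynomials}

The function $s\mapsto1-\sum_jb_j(1-s)^j$ is nonnegative, nondecreasing and concave on $[0,1]$. Since $1-\lambda(\theta)/c=\sigma^2(1-\cos\theta)$, the function $\psi$ is nondecreasing and $\psi(\theta)/\theta^2$ is nonincreasing on $(0,\pi/2]$. So for $N\ge1$, the function $\psi_N(t)=\psi(t/N)/\psi(1/N)$ satisfies
\begin{equation}\label{psiN}
\psi_N(t)\ge\min(1,t^2)\ \text{ for }t\le\tfrac\pi2N,\qquad \psi_N(t)\le K(1+t^2)\ \text{ for }t\le\pi N.
\end{equation}

Put $\omega(t)=\int e^{-t(1-\lambda/c)}\dd\mu$. Both $\omega(t)$ and $c^{-2\ell}W_{2\ell}=\int(\lambda/c)^{2\ell}\dd\mu$ are Laplace transforms governed by the mass of~\eqref{mu} near $\theta=0$. In the bipartite case the second one has an equal contribution from $\theta=\pi$. The Tauberian and monotone density theorems give
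\begin{equation}\label{taub}
\eqref{RV}\iff\omega\text{ has index }-d/2\text{ at }\infty\iff\psi\text{ has index }d-3\text{ at }0,
\end{equation}
where ``index'' refers to regular variation. By~\eqref{psiN} this forces $3\le d\le5$.

The next lemma is a positivity property of the kind studied by Askey~\cite{Askey}.

\begin{lemma}\label{positive}
There is a symmetric random integer $Y_n$ with $|Y_n|\le n$ such that
\[
\phi_n(\theta):=P_n(\lambda(\theta))/P_n(c)=\E\cos(\theta Y_n).
\]
\end{lemma}

\begin{proof}
The orthonormal polynomials of $\mathsf s$ are given by
\[
U_i(\lambda(\theta))=\frac{\sin((i+1)\theta)}{\sin\theta}=\sum_{k=0}^ie^{\mathrm i(i-2k)\theta},
\]
and they satisfy $\lambda U_i=\sqrt R\,U_{i+1}+SU_i+\sqrt R\,U_{i-1}$. By~\eqref{mu}, the Gram matrix of $U_0,\dots,U_n$ for $\mu$ is therefore $R(I-J)$, where $J$ has nonnegative entries. This matrix is positive definite, so by Perron--Frobenius $J$ has spectral radius less than $1$. Hence $(I-J)^{-1}=\sum_kJ^k$ has nonnegative entries. The polynomial $\sum_j((I-J)^{-1})_{n,j}U_j$ is orthogonal to $U_0,\dots,U_{n-1}$ for $\mu$, so it is a positive multiple of $P_n$.
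\end{proof}

Let $\Sigma_n=V_0+\dots+V_n$, so that $1/\Sigma_n$ is the Christoffel function of $\mu$ at $c$. General results relating such functions to regular variation are in~\cite{ELW}. Lemma~\ref{positive} allows a short direct argument.

\begin{lemma}\label{christoffel}
We have $\Sigma_N\asymp N^3/\psi(1/N)$. Under~\eqref{RV}, the sequence $V_n$ is regularly varying with index $d-1$.
\end{lemma}

\begin{proof}
By orthogonality, $1/\Sigma_n$ is the minimum of the integral of $f^2$ against~\eqref{mu}, over even trigonometric polynomials $f$ of degree at most $n$ with $f(0)=1$. The minimiser is $f_n=\Sigma_n^{-1}\sum_{k\le n}V_k\phi_k$. By Lemma~\ref{positive}, it is the characteristic function of a symmetric law on $[-n,n]$. For $n=\lfloor rN\rfloor$, a change of variables gives
\[
\Lambda_N(r):=\frac{\pi N^3}{2R\,\psi(1/N)\,\Sigma_n}=\min_f\int_0^{\pi N}f(t/N)^2\,\big(N\sin(t/N)\big)^2\,\psi_N(t)\,\dd t .
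\]

For $t\le1$ we have $f_N(t/N)\ge\cos t$, so~\eqref{psiN} bounds $\Lambda_N(1)$ from below. For upper bounds, let $g$ be a smooth even probability density with compact support in $(-r,r)$, and take
\[
f(\theta)=\sum_kg(k/N)\cos(k\theta)\Big/\sum_kg(k/N).
\]
By Poisson summation, $f(t/N)$ converges to the characteristic function $\hat g(t)$, and it is $O((1+t)^{-3})$ uniformly for $0\le t\le\pi N$. With~\eqref{psiN}, this gives $\Lambda_N(1)\asymp1$.

Now assume~\eqref{RV}, so that $\psi_N(t)\to t^{d-3}$. Let $\Lambda$ be the infimum of $\int_0^\infty F(t)^2t^{d-1}\dd t$ over the characteristic functions $F$ of symmetric laws on $[-1,1]$. For laws on $[-r,r]$ the infimum is $\Lambda r^{-d}$. Compactness of these laws and Fatou's lemma, applied to the minimisers, give $\liminf_N\Lambda_N(r)\ge\Lambda r^{-d}$.

Conversely, mollify a symmetric law on $[-r',r']$, where $r'<r$. This produces a density $g$ as above with $|\hat g|\le|F|$. Dominated convergence gives $\limsup_N\Lambda_N(r)\le\Lambda(r')^{-d}$. Hence $\Lambda_N(r)\to\Lambda r^{-d}$, and $0<\Lambda<\infty$ by the first part. So $\Sigma_n$ has index $d$. Since $V_n$ is increasing, it has index $d-1$.
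\end{proof}

\subsection{Proof of Theorem~\ref{scaling}}

By Lemma~\ref{christoffel}, $\Sigma_{3n}\le K\Sigma_n$, and hence $V_{2n}\le KV_n$. Since $\delta_n$ is nonincreasing, \eqref{Vn} gives $\delta_n=O(1/n)$. Then~\eqref{delta} gives $1-R_n/R=O(n^{-2})$. The drift of the chain at $n\ge1$ is therefore
\begin{equation}\label{drift}
\frac{\sqrt R}c\Big(1+\delta_n-\frac{R_n/R}{1+\delta_{n-1}}\Big)=\frac{\sigma^2}2(\delta_n+\delta_{n-1})+O(n^{-2}),
\end{equation}
and it is nonnegative. The second moment of a step lies in $[\sigma^2/2,1]$ and tends to $\sigma^2$. So the mean increments of $X_n^2$ lie between two positive constants, and $\E[X_n^2]\asymp n$.

\medskip\noindent\emph{(b) implies (c).}
By~\eqref{Vn}, the sequence $\log(V_{n+1}/V_n)$ is nonincreasing and equals $2\delta_n+O(n^{-2})$. Its sum over $[n,an)$ tends to $(d-1)\log a$ for every $a>1$, by Lemma~\ref{christoffel}. Hence $2n\delta_n\to d-1$, and the drift~\eqref{drift} is asymptotic to $\sigma^2(d-1)/(2n)$.

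Lamperti's theorem~\cite{Lam} applies to transient irreducible chains on $\mathbb N$ with bounded steps, with this asymptotic drift and with second moments tending to $\sigma^2$. It states that their diffusive limit is $\sigma$ times a Bessel process of dimension $d$. This proves (c), and (c) clearly implies (a).

\medskip\noindent\emph{(a) implies (b).}
Let $\widetilde X_t$ be the chain run at the times of an independent Poisson process of rate $1$. Then $\widetilde X_t/\sqrt t$ converges in law to some $\zeta$. By~\eqref{KM},
\[
\P(\widetilde X_t\le n)=\Sigma_n\int e^{-t(1-\lambda/c)}f_n\,\dd\mu,
\]
where $f_n$ is the minimiser above, which satisfies $|1-f_n(\theta)|\le n^2\theta^2/2$. We have $1-\lambda/c\asymp\theta^2$. So for $t\ge1$, the bounds~\eqref{psiN} give
\[
\omega(t)\asymp t^{-3/2}\psi(t^{-1/2}),\qquad \int\theta^2e^{-t(1-\lambda/c)}\,\dd\mu\le K\,\frac{\omega(t)}t .
\]
It follows that, uniformly in $n\ge0$ and $t\ge1$,
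\begin{equation}\label{small}
\P(\widetilde X_t\le n)=\Sigma_n\,\omega(t)\,\big(1+O(n^2/t)\big).
\end{equation}

Take $n=\lfloor\eps\sqrt t\rfloor$ with $\eps$ small. For large $t$ we have $\Sigma_n\omega(t)\ge\eps^5/K$, by Lemma~\ref{christoffel} and~\eqref{psiN}. So $\P(\zeta\le\eps)>0$ for all $\eps>0$.

Fix $a>0$, and choose $\eps$ such that $\eps$ and $\eps/\sqrt a$ are not atoms of $\zeta$. Apply~\eqref{small} at times $at$ and $t$ with the same $n$. Every limit point of $\omega(at)/\omega(t)$ is then of the form
\[
\frac{\P(\zeta\le\eps/\sqrt a)}{\P(\zeta\le\eps)}\,\big(1+O_a(\eps^2)\big).
\]
Since $\eps$ can be arbitrarily small, $\omega(at)/\omega(t)$ has a positive finite limit. So $\omega$ is regularly varying, and~\eqref{taub} gives (b). \qed

\section{Volume estimates}\label{sec:volume}

\subsection{An exact formula in the half-plane}

For finite maps, the analogue of the next result is that $(Z^\ell)_{n,n}$ counts maps with a marked vertex within distance $n$ of the root~\cite{BG12}.

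\begin{proposition}\label{volume}
If $\mathcal H$ is $(\q,x)$-Markovian, then $\E\,\#[\mathcal H]_n=P_n(x)^2/(R_1\cdots R_n)$. In particular $\E\,\#[\Hq]_n=V_n$.
\end{proposition}

\begin{proof}
Let $G_j^\circ$ be the subset of $G_{j,j}$ in which the two boundary geodesics meet only at the root vertex. Take a half-planar map and a vertex $v$ at distance $j$ from $\rho$. Cut along the leftmost geodesic from $v_0$ to $v$, and reroot at the tip of the slit. By Lemma~\ref{cut}, this is a bijection from such pairs onto the half-planar maps in $G_j^\circ$.

Peel a half-planar map by layers, filling in the finite parts, until all vertices within distance $j$ of $\rho$ are explored and off the top. This defines a countable family $\mathcal E$ of caps such that every half-planar map contains exactly one of them.

Let $e\in\mathcal E$ and let $v\in e$ be at distance $j$ from $\rho$. The cut can be performed inside $e$, away from the top. It produces a cap $e^v$ with the same weight and with $\Delta(e^v)=\Delta(e)-2j$. By the bijection, the sets $\{\m:e^v\subset\m\}$ form a partition of the half-planar maps in $G_j^\circ$. Hence
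\[
x^{2j}\,\P(\mathcal H\in G_j^\circ)=\sum_{e,v}w(e)\,x^{\Delta(e)}=\E\,\#\{v:v\text{ is at distance $j$ from }\rho\}.
\]

A map in $G_{n,n}$ consists of a pendant path of length $n-j$ attached to a map in $G^\circ_j$, for a unique $j\le n$. The Markov property gives $h(n,n)=\sum_{j\le n}x^{2j}\,\P(\mathcal H\in G_j^\circ)$, and we conclude by~\eqref{h}.
\end{proof}

\subsection{Comparison with the plane}

Let $\q$ be critical in the sense of~\cite{Budd,Ste}. Boltzmann maps conditioned on their number of vertices then converge locally to an infinite map $\M_\infty$ of the plane~\cite{Ste}. We use the description of its law due to Budd~\cite{Budd}. Put $c_-=S-2\sqrt R$ and define $C_\ell$ by
\begin{equation}\label{Cl}
\sum_{\ell\ge0}C_\ell z^{-\ell-1}=2\sqrt R\,(z-c)^{-3/2}(z-c_-)^{-1/2}.
\end{equation}
In the bipartite case, replace $C_\ell$ by $0$ for odd $\ell$.

Whenever $C_\ell>0$, there is an infinite map $\M_\infty^{(\ell)}$ of perimeter $\ell$ with the following property. It contains a given finite explored map $e$, with one simple hole of perimeter $p$, with probability $w(e)C_p/C_\ell$. Given this event, the hole is filled by a copy of $\M_\infty^{(p)}$. In particular, a cap $e$ is contained with probability $w(e)C_{\ell+\Delta(e)}/C_\ell$. Opening the root edge of $\M_\infty$ gives $\M_\infty^{(2)}$, with the same distances.

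\begin{theorem}[Universality of the volume ratio]\label{ratio}
If $\q$ is critical and satisfies~\eqref{RV}, then~\eqref{kappa} holds. The limit equals $7/9$ if and only if $d=5$.
\end{theorem}

We first express volumes in the plane through the variables $Y_n$ of Lemma~\ref{positive}. Let $(Y'_n)$ be an independent copy of $(Y_n)$.

\begin{lemma}\label{plane}
There are nonnegative numbers $\dot R_n$ and $\dot S_n$, with $\dot R_0=0$, such that
\begin{align}
4(R+S\sqrt R)\;\E\,\#[\M_\infty]_n&=\dot R_{n+1}+\dot R_n+2S_n\dot S_n,\label{p1}\\
\sum_{k=1}^n\dot R_k/R_k&=V_n\,\E|Y_n+Y'_n|,\label{p2}\\
\sum_{k=0}^n\dot S_k&=y_nV_n\,\E|Y_n+Y'_{n+1}|\qquad\text{if $\q$ is not bipartite.}\label{p3}
\end{align}
\end{lemma}

\begin{proof}
For $\ell\ge1$, let
\[
D^{(\ell)}_{i,j}=C_{\ell+i+j}\,\P\big(\M_\infty^{(\ell+i+j)}\in G_{j,i}\big),
\]
with value $0$ if $C_{\ell+i+j}=0$. This is the mass of infinite $(i,j)$-slices of width $\ell$.

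Cut such a slice along the leftmost geodesic from a corner of its base. By one-endedness, exactly one of the two pieces is finite. It is a cap whose top is the cut. Lemma~\ref{cut} and the Markov property give
\[
D^{(\ell+\ell')}=Z^\ell D^{(\ell')}+D^{(\ell)}Z^{\ell'}.
\]
So $D^{(\ell)}$ is the derivative at $\eps=0$ of $(Z+\eps D)^\ell$, where $D=D^{(1)}$. The matrix $D$ is tridiagonal, and $D_{n,n+1}=0$ because an elementary $(n,n+1)$-slice is a path. Set $\dot R_n=D_{n,n-1}$ and $\dot S_n=D_{n,n}$.

The proof of Proposition~\ref{volume} applies to $\M_\infty^{(2)}$. The caps of $\mathcal E$ become explored maps with one hole, and $x^{2j}$ becomes $C_{2+2j}/C_2$. It gives
\[
C_2\,\E\,\#[\M_\infty]_n=D^{(2)}_{n,n}=(ZD+DZ)_{n,n}.
\]
Since $C_2=4(R+S\sqrt R)$, this is~\eqref{p1}.

Define a linear form on polynomials by $\L(\lambda^\ell)=C_\ell$. As $D^{(\ell)}_{0,0}=C_\ell$ and $C_0=0$, it is the derivative at $\eps=0$ of $\mu_\eps(f)=f(Z+\eps D)_{0,0}$. The monic orthogonal polynomials $P_n^\eps$ of $\mu_\eps$ satisfy~\eqref{rec} with coefficients $R_n+\eps\dot R_n$ and $S_n+\eps\dot S_n$. We differentiate the identities
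\[
\mu_\eps\big((P_n^\eps)^2\big)=\prod_{k=1}^n(R_k+\eps\dot R_k),\qquad \mu_\eps(P^\eps_nP^\eps_{n+1})=0.
\]
The derivative of $P^\eps_{n+1}$ has degree at most $n$, and its coefficient of $\lambda^n$ is $-\sum_{k\le n}\dot S_k$. By orthogonality we obtain
\begin{equation}\label{LP}
\frac{\L(P_n^2)}{R_1\cdots R_n}=\sum_{k=1}^n\frac{\dot R_k}{R_k},\qquad \frac{\L(P_nP_{n+1})}{R_1\cdots R_n}=\sum_{k=0}^n\dot S_k .
\end{equation}

The series~\eqref{Cl} is $4\sqrt R$ times the derivative in $c$, at fixed $c_-$, of the Stieltjes transform of the arcsine law on $[c_-,c]$. Therefore
\[
\L(f)=\frac{2\sqrt R}\pi\int_0^\pi f'(\lambda(\theta))\,(1+\cos\theta)\,\dd\theta,
\]
where $f$ must be even in the bipartite case. If $f(\lambda(\theta))=\cos k\theta$, the right-hand side equals $\frac k\pi\int_0^\pi\sin(k\theta)\cot(\theta/2)\,\dd\theta=|k|$. By Lemma~\ref{positive}, it follows that $\L(P_nP_m)=P_n(c)P_m(c)\,\E|Y_n+Y'_m|$, with $n+m$ even in the bipartite case. So~\eqref{LP} gives~\eqref{p2} and~\eqref{p3}.
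\end{proof}

The last ingredient is an asymptotic formula of Mehler--Heine type.

\begin{lemma}\label{MH}
Under~\eqref{RV}, $Y_n/n$ converges in law to a variable $Y$ with density proportional to $(1-u^2)^{(d-3)/2}$ on $(-1,1)$.
\end{lemma}

\begin{proof}
Fix $t$ and evaluate all the $\phi_k$ at $\theta=t/N$. By~\eqref{rec}, $\sum_{k'}\p(k,k')\phi_{k'}=(\lambda(\theta)/c)\,\phi_k$. Summing with the reversible weights gives
\[
V_k\,\p(k,k+1)\,(\phi_{k+1}-\phi_k)=-\sigma^2(1-\cos\theta)\sum_{i\le k}V_i\phi_i .
\]
Here $|\phi_i|\le1$, the sequence $V$ is increasing, and $\p(k,k+1)$ decreases to $\sigma^2/2$. So $|\phi_{k+1}-\phi_k|\le t^2(k+1)/N^2$, and the functions $r\mapsto\phi_{\lfloor rN\rfloor}$ have locally uniform subsequential limits. Since $V$ has index $d-1$, any such limit $F$ satisfies
\[
F(r)=1-t^2\int_0^rs^{1-d}\int_0^su^{d-1}F(u)\,\dd u\,\dd s .
\]
By Gronwall's lemma this equation has a unique continuous solution. By Poisson's integral for Bessel functions, the solution is $\E\cos(trY)$. Take $r=1$ and apply L\'evy's theorem.
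\end{proof}

\begin{proof}[Proof of Theorem~\ref{ratio}]
Let $\gamma=\E|Y+Y'|$, where $Y'$ is an independent copy of $Y$. By Lemma~\ref{MH}, the expectations in~\eqref{p2} and~\eqref{p3} are asymptotic to $\gamma n$. We also have $R_k\to R$, $S_k\to S$, $y_n\to\sqrt R$ and $V_{n+1}\sim V_n$, and all terms are nonnegative. In the bipartite case $S_k=S=0$. Summing~\eqref{p1} therefore gives
\[
\sum_{k\le n}\E\,\#[\M_\infty]_k\sim\frac{2R+2S\sqrt R}{4(R+S\sqrt R)}\,\gamma\,nV_n=\frac\gamma2\,nV_n .
\]
The right-hand side has index $d$ and the summands are monotone. Hence $\E\,\#[\M_\infty]_n\sim\frac{d\gamma}2V_n$, while $\E\,\#[\Hq]_n=V_n$.

To compute $\gamma$, write the density of $Y$ as $a(1-u^2)^{(d-3)/2}$, where $a=\Gamma(\frac d2)/(\sqrt\pi\,\Gamma(\frac{d-1}2))$. Let $F_Y$ be its distribution function. By symmetry $\gamma=\E|Y-Y'|=4\,\E[YF_Y(Y)]$, and an integration by parts gives
\[
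\gamma=\frac{4a^2}{d-1}\int_{-1}^1(1-u^2)^{d-2}\,\dd u=\frac{4a^2}{d-1}\cdot\frac{\sqrt\pi\,\Gamma(d-1)}{\Gamma(d-\frac12)} .
\]
Thus $2/(d\gamma)=\kappa(d)$. For $d=5$ we get $\gamma=18/35$ and $\kappa(5)=7/9$.

Finally, the bounds $1/z<(\log\Gamma)''(z)<1/(z-\frac12)$ give
\[
(\log\kappa)'(d)<\log\frac d{d-1}-\log\frac{d+1}{d-1/2}<0\qquad(d>2).
\]
So $\kappa$ takes the value $7/9$ only at $d=5$.
\end{proof}

\section{The UIHPQ is extremal}\label{sec:extremal}

In this section $\q$ is bipartite and $x=c=2\sqrt R$. Put $r_n=R_n/R$. For the UIHPQ this ratio is (see~\cite{BG12,CC})
\[
r_n^*=1-\frac2{(n+1)(n+2)}.
\]

\begin{theorem}\label{extremal}
For every admissible bipartite $\q$ we have $r^*_n\le r_n\le1$ for all $n\ge1$. Consequently, for all $n\ge0$,
\[
\frac{n+2}{2(n+1)}\le\p(n,n+1)\le\frac{n+4}{2(n+2)},\qquad (n+1)^2\le\E\,\#[\Hq]_n\le\frac{(n+1)(n+2)^2(n+3)}{12}.
\]
The lower bounds are attained for $\q=0$ and the upper bounds for the UIHPQ. In particular, the boundary distances of $\Hq$ can be coupled to stay below those of the UIHPQ.
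\end{theorem}

Let $r=(r_i)_{i\ge1}$ be any positive sequence. Consider the paths on $\mathbb N$ with steps $\pm1$ that go from $n$ to $n-1$ in $2k-1$ steps, and give weight $r_i$ to each down-step from $i$. Let $\alpha_k(n;r)$ be their total weight divided by $\binom{2k-1}k$. It is nondecreasing in $r$ and homogeneous of degree $k$.

\begin{lemma}\label{sub}
For $k,n\ge1$ we have $1-k(1-r_n^*)\le\alpha_k(n;r^*)\le r_n^*$.
\end{lemma}

\begin{proof}
Every path has a down-step from $n$, which gives the upper bound.

For the lower bound, take $\mathsf s$ and $U_j$ with parameters $R=1$ and $S=0$. Let $Q_n=\sum_j\frac{j+1}{n+1}U_j$, where the sum is over $0\le j\le n$ with $j\equiv n\pmod 2$. The recurrence for $U_j$ gives
\[
(4-\lambda^2)\,Q_n=\frac{n+3}{n+1}\,U_n-U_{n+2}.
\]
So the $Q_n$ are the monic orthogonal polynomials of $(4-\lambda^2)\,\dd\mathsf s$, with squared norms $\frac{n+3}{n+1}$. Their recurrence coefficients are the ratios of consecutive squared norms, which equal $r_n^*$.

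Let $B_i$ be the number of $\pm1$ paths from $0$ to $i$ in $2k-1$ steps. By reflection, $\int\lambda^{2k-1}U_aU_j\,\dd\mathsf s=B_{a-j}-B_{a+j+2}$. Applying~\eqref{KM} to the $Q_n$, with sums over odd $i$, we get
\begin{align*}
B_1\,\alpha_k(n;r^*)&=\frac n{n+2}\int\lambda^{2k-1}\Big(\frac{n+3}{n+1}U_n-U_{n+2}\Big)Q_{n-1}\,\dd\mathsf s\\
&=\frac1{n+2}\Big[\frac{n+3}{n+1}\sum_{i=1}^{2n+1}(n+1-i)B_i-\sum_{i=3}^{2n+3}(n+3-i)B_i\Big]\\
&=r_n^*B_1-(1-r_n^*)\sum_{i=3}^{2n+1}iB_i+\frac n{n+2}B_{2n+3}.
\end{align*}
The lower bound follows from the classical identity $\sum_{i\ge1}iB_i=kB_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{extremal}]
Unless an elementary $(n,n-1)$-slice is a path, its base borders an inner face. Deleting the base edge gives the equation $R_n=1+\sum_kq_{2k}(Z^{2k-1})_{n,n-1}$ of~\cite{BG12}. With $\xi_0=1/R$ and $\xi_k=q_{2k}\binom{2k-1}kR^{k-1}$, it reads
\begin{equation}\label{fixed}
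r_n=\xi_0+\sum_{k\ge1}\xi_k\,\alpha_k(n;r).
\end{equation}
Letting $n\to\infty$ gives $\sum_{k\ge0}\xi_k=1$. The identity $\sum_{i<k}\binom{2i}i4^{k-1-i}=k\binom{2k-1}k$ gives $\sum_kk\xi_k=\sum_jb_j\le1$.

Suppose that $t:=\inf_nr_n/r_n^*<1$. Since $r_n/r_n^*\to1$, the infimum is attained at some $n$, and $t>0$. By Lemma~\ref{sub},
\[
\alpha_k(n;r)\ge t^k\alpha_k(n;r^*)\ge\big(1-k(1-t)\big)\alpha_k(n;r^*)\ge1-k(1-tr_n^*),
\]
and the middle inequality is strict for $k\ge2$. So~\eqref{fixed} yields
\[
r_n\ge1-(1-tr_n^*)\sum_kk\xi_k\ge tr_n^*=r_n .
\]
If $\xi_k>0$ for some $k\ge2$, the first inequality is strict. Otherwise $\sum_kk\xi_k=1-\xi_0<1$, and the second is strict. This contradiction proves that $r_n\ge r_n^*$.

We have $\p(n,n+1)=(1+\delta_n)/2$, where $\delta_0=1$ and $1+\delta_n=2-r_n/(1+\delta_{n-1})$. By induction, $\delta_n$ is a nonincreasing function of the sequence $r$. It equals $1/(n+1)$ for $r\equiv1$ and $2/(n+2)$ for $r=r^*$. This gives the bounds on $\p$, and~\eqref{Vn} gives those on $V_n=\E\,\#[\Hq]_n$. The two chains always have the same parity, so they can be coupled monotonically.
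\end{proof}

\begin{rem}
The bipartite hypothesis is needed in Theorem~\ref{extremal}. For critical triangulations, $\psi$ is proportional to $1-\cos\theta$. This gives $V_1=25/3$, whereas $V_1=6$ for the UIHPQ.
\end{rem}

\begin{thebibliography}{99}\small
\bibitem{AR} O.~Angel and G.~Ray, \emph{Classification of half-planar maps}, Ann. Probab. 43 (2015).
\bibitem{Askey} R.~Askey, \emph{Orthogonal expansions with positive coefficients II}, SIAM J. Math. Anal. 2 (1971).
\bibitem{BMRay} E.~Baur, G.~Miermont and G.~Ray, \emph{Classification of scaling limits of uniform quadrangulations with a boundary}, Ann. Probab. 47 (2019).
\bibitem{BMRic} E.~Baur, G.~Miermont and L.~Richier, \emph{Geodesic rays in the uniform infinite half-planar quadrangulation return to the boundary}, ALEA 13 (2016); arXiv:1605.04572.
\bibitem{BGT} N.~H.~Bingham, C.~M.~Goldie and J.~L.~Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.
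\bibitem{BG09} J.~Bouttier and E.~Guitter, \emph{Distance statistics in quadrangulations with a boundary, or with a self-avoiding loop}, J. Phys. A 42 (2009).
\bibitem{BG12} J.~Bouttier and E.~Guitter, \emph{Planar maps and continued fractions}, Comm. Math. Phys. 309 (2012); arXiv:1007.0419.
\bibitem{Budd} T.~Budd, \emph{The peeling process of infinite Boltzmann planar maps}, Electron. J. Combin. 23 (2016); arXiv:1506.01590.
\bibitem{Budz} T.~Budzinski, \emph{Infinite geodesics in hyperbolic random triangulations}, arXiv:1804.07711.
\bibitem{CC} A.~Caraceni and N.~Curien, \emph{Geometry of the uniform infinite half-planar quadrangulation}, Random Structures Algorithms 52 (2018); arXiv:1508.00133.
\bibitem{Cur} N.~Curien, \emph{Peeling Random Planar Maps}, Lecture Notes in Math. 2335, Springer, 2023.
\bibitem{CMR} N.~Curien, G.~Miermont and A.~Riera, \emph{The scaling limit of planar maps with large faces}, arXiv:2501.18566.
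\bibitem{ELW} B.~Eichinger, M.~Luki\'c and H.~Woracek, \emph{Necessary and sufficient conditions for universality limits}, preprint (2024).
\bibitem{GM} E.~Gwynne and J.~Miller, \emph{Scaling limit of the uniform infinite half-plane quadrangulation in the Gromov--Hausdorff--Prokhorov-uniform topology}, Electron. J. Probab. 22 (2017).
\bibitem{Lam} J.~Lamperti, \emph{A new class of probability limit theorems}, J. Math. Mech. 11 (1962).
\bibitem{LGR} J.-F.~Le Gall and A.~Riera, \emph{Spine representations for non-compact models of random geometry}, Probab. Theory Related Fields 181 (2021).
\bibitem{Ste} R.~Stephenson, \emph{Local convergence of large critical multi-type Galton--Watson trees and applications to random maps}, J. Theoret. Probab. 31 (2018).
\end{thebibliography}

\end{document}
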